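\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pf}{\noindent\emph{Proof.}\;\;}
\newcommand{\sq}{\hfill$\square$\medskip}

\begin{document}
\sloppy

\title{On linearization of Legendrian 3-webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Legendrian Gronwall conjecture asserts that a 3-web of Legendrian curves has at most one linearization by Legendrian lines of $\PP^3$, unless it is the web of a twisted cubic. We disprove the conjecture and find all the exceptions. Exactly five webs have more than one linearization, and none has more than three. As an application, a real analytic map of the plane which is not a M\"obius transformation takes at most one two-parameter family of circles to circles, and that family is a net.
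\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

A \emph{Legendrian 3-web} $\W=(\F_1,\F_2,\F_3)$ on a contact three-manifold $M$ consists of three pairwise transversal foliations by Legendrian curves. Give $\PP^3$ the contact structure of a symplectic form on $\C^4$. A \emph{linearization} of $\W$ is a contact immersion $f:M\to\PP^3$ which sends every leaf into a line. Two linearizations are \emph{distinct} unless one is the composite of the other with an element of $PSp_4\C$.

Let $\Gamma\subset\PP^3$ be a Legendrian twisted cubic. Through a general point pass three Legendrian lines that meet $\Gamma$. They form a web $\W_0$, which is known to have more than one linearization. Wang proposed in 2012 that it is alone in this respect, \cite{Wa2}.

\medskip\noindent
\textbf{Legendrian Gronwall conjecture.}\;\;
A Legendrian 3-web with two distinct linearizations is locally equivalent to $\W_0$.

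\medskip
We show that this is false, and we determine the correct list of exceptions.

The four new webs live on the space of contact elements of the $(x,y)$-plane. In each of them, $\F_1$ is formed by the contact elements at a fixed point, while $\F_2$ and $\F_3$ are the lifts of two families of plane curves with parameters $\lambda,\mu$. Call the graph of a M\"obius transformation a \emph{hyperbola}, and the graph of a polynomial of degree at most two a \emph{parabola}. Any coordinates on the plane in which both families consist of hyperbolas, or both consist of parabolas, give a linearization, see Section \ref{sec11}.
\begin{equation}\label{table}
\small
\begin{array}{c|l|l|l|l}
 &\F_2&\F_3&\text{hyperbolas in}&\text{parabolas in}\\ \hline
\W_1& x+y=\lambda xy+\mu & x-y=\lambda xy+\mu &(x,y)&(xy,(x+y)^2)\\
\W_2& x+y=\lambda xy+\mu & y=\lambda x+\mu &(x,y)&(x+y,xy)\\
\W_3& y=\lambda x+\mu & 1/y=\lambda x+\mu &(x,y)&(y,xy)\\
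\W_4& y=\lambda x+\mu & 1/y=\lambda/x+\mu &(x,y),\,(x,\frac yx),\,(y,\frac yx)&
\end{array}
\end{equation}

\medskip\noindent
\textbf{Main theorem.}\;\;
Let $\W$ be a Legendrian 3-web with two distinct linearizations on a connected contact three-manifold. Near a general point, and up to the order of its foliations, $\W$ is equivalent to exactly one of $\W_0,\dots,\W_4$. Near a general point, $\W_0$ and $\W_4$ have exactly three distinct linearizations, and $\W_1,\W_2,\W_3$ have exactly two.

\medskip
In particular three is the sharp bound for the number of linearizations. The formulae in \eqref{table} are real, so the conjecture fails over the real numbers too.

The question is modelled on the one raised for planar 3-webs by Gronwall in 1912, \cite{Gro}. For a Legendrian web with four or more foliations, uniqueness follows from the normal form of flat third order equations of Sato and Yoshikawa, \cite{SY}. For three foliations, Wang proved that the number of linearizations is uniformly bounded, that a web which is sufficiently flat at one point is rigid, and that the conjecture holds for webs of maximum rank, \cite{Wa2}. We know of no later progress. Two linearizations of $\W_0$ are counted in \cite{Wa2}. Two of our three have the same image, so the counts agree if one compares images rather than maps. The conjecture fails under either convention, because each of $\W_1,\W_2,\W_3$ has two projectively inequivalent images.

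Our starting point is the idea of \cite{Wa1}. Two flat path geometries on a surface agree along the zero locus of a cubic differential. A 3-web which is linear for both must therefore be that locus, and the linearity of the locus is a strong condition on the cubic. In \cite{Wa1}, and for Legendrian webs in \cite{Wa2}, this condition is prolonged until it closes up, and the resulting polynomial equations are very large.

We keep the cubic but do not prolong. In the contact setting it turns out to be an algebraic function along each leaf of the web. It can then be continued to the focal points of the leaf, which lie outside $M$. A comparison of leading terms there shows that all focal surfaces degenerate to curves. A degree count shows that these curves are lines or one twisted cubic. What remains is a question about three vectors in $\C^5$.

Section \ref{sec11} recalls the space of Legendrian lines. In Section \ref{sec2} we compute the difference of two linearizations, and show that a linearization is determined by a conformal structure on a leaf space, Proposition \ref{cubic}. Section \ref{sec3} contains the analysis at the focal points, Theorem \ref{types}. The Main theorem is proved in Section \ref{sec4}. The application to circles is Theorem \ref{circles} in Section \ref{sec5}.

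See \cite{PP} for web geometry, and \cite{Ag} for the history of the planar problem, on which nothing below depends. Except in Section \ref{sec5}, all objects are holomorphic. Distinct linearizations on a connected manifold stay distinct on every open subset, so we shrink $M$ to a neighborhood of a general point whenever convenient.

\subsection{Legendrian lines}\label{sec11}
Let $\omega$ be the symplectic form on $V=\C^4$, with contact form
\[
\omega(Z,dZ)=Z_0\,dZ_3-Z_3\,dZ_0+Z_1\,dZ_2-Z_2\,dZ_1 .
\]
The contact plane at $P\in\PP^3$ is $P^\perp$, and a line $L$ is Legendrian when $L=L^\perp$. The following facts are classical, see \cite[Section 1.1]{Wa2}. The Legendrian lines form a smooth quadric $Q=\{\ip zz=0\}\subset\PP(\C^5)$, where $\C^5\subset\bigwedge^2V$ and $\ip{\,}{\,}$ is given by the wedge product. Two of them meet when they are orthogonal. The lines contained in $Q$ are the pencils of Legendrian lines through the points of $\PP^3$. The group $PSp_4\C$ acts on $Q$ as $SO_5\C$, and by Liouville's theorem every local conformal map of $Q$ belongs to this group.

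For $0\ne v\in\C^5$, the hyperplane section $Q\cap v^\perp$ is a \emph{linear congruence}. It has one line through a general point of $\PP^3$. When $v$ is null, it consists of the Legendrian lines that meet the line $v$.

Let $(x,y,p)$ be coordinates with contact form $dy-p\,dx$. The two maps
\begin{align}
(x,y,p)&\mapsto[\,1:x:p:2y-xp\,],\label{par}\\
(x,y,p)&\mapsto[\,1:xw:w:y\,],\qquad w^2=p,\label{hyp}
\end{align}
are contact. The first sends the lifts of parabolas to lines, and the second does so for hyperbolas. Each sends the curves $x,y=\mathrm{const}$ to the lines of a linear congruence $Q\cap v_1^\perp$. The vector $v_1$ is null for \eqref{par} and non-null for \eqref{hyp}. Details are in the Appendix.

\section{Difference of two linearizations}\label{sec2}

Let $\Sigma$ be the local leaf space of $\F_1$, with coordinates $(x,y)$. Each contact plane projects to a direction $dy=p\,dx$ in $\Sigma$, and $(x,y,p)$ are coordinates on $M$. A Legendrian curve transversal to $\F_1$ is the lift of a graph $y(x)$. Along such a curve a prime denotes $d/dx$, and $r=p'$. The other two foliations are given by equations
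\[
r=r_2(x,y,p),\qquad r=r_3(x,y,p),\qquad r_2\ne r_3 .
\]
Let $\K$ be the field of germs of meromorphic functions of $(x,y)$ at the base point.

A linearization $f$ immerses $\Sigma$ in $Q$. We call the image the \emph{congruence} of $\F_1$, and choose a lift $X:\Sigma\to\C^5$. Define $H\in\K[p]$ by
\[
\ip{dX}{dX}=H\,dx^2\qquad\text{for } dy=p\,dx .
\]
This is a conformal structure on $\Sigma$. We regard $H$ as a binary quadratic form in $dx,dy$, defined up to a factor in $\K$. It is nonzero, since $\C^5$ has no totally null 3-space. The congruence is \emph{degenerate} if $H$ has a double root.

Let $z\in\C^5$ be a Legendrian line which meets $f(M)$ transversally to $\F_1$. It projects to a curve in $\Sigma$, and it meets every leaf on that curve. Hence, along the curve,
\begin{equation}\label{z}
\ip zz=\ip zX=\ip z{X'}=0,\qquad z'=\epsilon z,
\end{equation}
where the function $\epsilon$ accounts for the normalization of $z$. We use \eqref{z} to find the third order equation of the lines.

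\begin{lemma}\label{nondeg}
Suppose the congruence is nondegenerate, and choose coordinates with $H=p$. There are $a,b\in\K$, a square root $w$ of $p$, and $R\in\K[w]$, such that $u=w'=r/2w$ satisfies
\begin{equation}\label{ueq}
w\,u'=(2u+a)(u+a)-3bw^4u+wR
\end{equation}
along every line. Equivalently,
\begin{equation}\label{req}
r'=\frac{3}{2p}\,r^2+3\Big(\frac aw-bw^3\Big)r+2a^2+2wR .
\end{equation}
Exchanging $x$ and $y$ exchanges $a$ and $b$. If $a=b=0$, the congruence is linear and $wR\in\K[p]$.
\end{lemma}
\Pf
The vectors $X_x,X_y$ are null. Scale $X$ so that $\ip{X_x}{X_y}=1$. Then $X,X_x,X_y,X_{xy}$ span a nondegenerate subspace. Let $N$ be orthogonal to it, with $\ip NN=2$. Differentiating the inner products gives
\begin{align*}
X_{xx}&=aN+\alpha_1X,& N_x&=-2aX_y+\beta_1X,\\
X_{yy}&=bN+\alpha_2X,& N_y&=-2bX_x+\beta_2X,
\end{align*}
for certain functions $a,b,\alpha_i,\beta_i$. By \eqref{z} we may normalize
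\[
z=X_x-pX_y+wN+kX,\qquad w^2=p .
\]
The lines through one point of $f(M)$ differ only in $k$, so $w$ is a function on $M$. The components of $z'=\epsilon z$ along $X_x$, $X_y$ and $X$ are
\begin{gather*}
k-2bw^3=\epsilon,\qquad kp-r-2aw=-\epsilon p,\\
k'+\alpha_1-\alpha_2p^2+w(\beta_1+\beta_2p)=\epsilon k .
\end{gather*}
The first two give $k=(u+a)/w+bw^3$ and $\epsilon=(u+a)/w-bw^3$. The third, multiplied by $w^2$, is then \eqref{ueq} with
\[
R=-a_x-\alpha_1w-(a_y+\beta_1)w^2-(b_x+\beta_2)w^4+\alpha_2w^5-b_yw^6-b^2w^7 .
\]
Since $r'=2u^2+2wu'$, we get \eqref{req}.

Let $a=b=0$. Then $\beta_1=-\ip{N_x}{X_{xy}}=\ip N{X_{xxy}}=0$, and likewise $\beta_2=0$. So $N$ is constant, the congruence lies in $N^\perp$, and $wR=-\alpha_1p+\alpha_2p^3$.
\sq

\begin{lemma}\label{deg}
Suppose the congruence is degenerate, and choose coordinates with $H=1$. Then its lines meet a Legendrian curve $c(x)$, the \emph{directrix}. On each leaf, $p$ is a projective coordinate of the line, and the root $p=\infty$ of $H$ is the point $c(x)$. The Legendrian lines satisfy $r'=Br+C$ with $B,C\in\K[p]$.
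\end{lemma}
\Pf
We may assume $\ip{X_x}{X_x}=1$ and $\ip{X_x}{X_y}=\ip{X_y}{X_y}=0$. Then $X_{yy}$ is orthogonal to $X,X_x,X_y$, so it lies in the span of $X$ and $X_y$. The $y$-curves are thus lines of $Q$, that is, pencils with vertices $c(x)$. Write $X=c\wedge e$. The equation $\ip{X_x}{X_y}=0$ puts $c_x$ in the span of $c,e,e_y$, which is $c^\perp$. Hence $c$ is Legendrian.

On the point $c+te$ the contact form equals $2t\,\omega(e,c_x)\,dx+t^2\omega(e,de)$. So $p$ is a nonconstant affine function of $1/t$.

Choose a null vector $Y$ orthogonal to $X$ and $X_x$, with $\ip Y{X_y}=1$. A vector $z$ as in \eqref{z} without a $Y$-component lies in the span of $X$ and $X_y$. It then meets the leaf at $c(x)$, which is not a general point of $f(M)$. So we may normalize
\[
z=Y-pX_x-\tfrac12p^2X_y+kX .
\]
Now $z'=(k-r)(X_x+pX_y)+k'X$, up to a vector with components in $\K[p]$. Complete $Y,X_x,X_y,X$ to a frame. The components of $z'=\epsilon z$ along $Y$, $X_x$ and $X$ show in turn that $\epsilon$, $k-r$ and $k'-\epsilon k$ lie in $\K[p]$. This gives the equation.
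\sq

\begin{lemma}\label{general}
In any coordinates on $\Sigma$, the Legendrian lines satisfy
\begin{equation}\label{ode}
r'=Ar^2+Br+C,\qquad A=\frac{3H_p}{2H},\qquad B,C\in\K(p,\sqrt H).
\end{equation}
The condition $B,C\in\K(p)$ does not depend on the coordinates.
\end{lemma}
\Pf
Equation \eqref{ode} says that $(rH^{-3/2})'$ is an affine function of $r$ over $\K(p,\sqrt H)$. This holds in the coordinates of the two lemmas above. Take new coordinates $(\hat x,\hat y)$ with Jacobian $J$, and put $m=\hat x_x+p\hat x_y$. Then $\hat p$ is a M\"obius function of $p$ over $\K$, and
\begin{equation}\label{change}
\hat r=\frac{Jr+(\text{a cubic in }p)}{m^3},\qquad \hat H=\frac H{m^2}.
\end{equation}
So $\hat r\hat H^{-3/2}-JrH^{-3/2}$ lies in $\K(p,\sqrt H)$, and differentiation proves the first claim. The second holds because \eqref{change} is rational in $p$.
\sq

The linearity of $\F_2$ and $\F_3$ is the condition
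\begin{equation}\label{linear}
\partial_xr_j+p\,\partial_yr_j+r_j\,\partial_pr_j=Ar_j^2+Br_j+C,\qquad j=2,3 .
\end{equation}
Let $\tilde f$ be another linearization, and mark its data with a tilde. Set
\[
\sigma=(A-\tilde A)r^2+(B-\tilde B)r+(C-\tilde C).
\]
This is the contact counterpart of the cubic differential of \cite{Wa1}. As a cubic form on the contact plane, $\sigma$ has its third root at $r=\infty$, the direction of $\F_1$.

\begin{proposition}\label{cubic}
We have $\sigma=(A-\tilde A)(r-r_2)(r-r_3)$. The linearizations $f$ and $\tilde f$ are distinct if and only if $H$ and $\tilde H$ are not proportional over $\K$.
\end{proposition}
\Pf
The left side of \eqref{linear} is the same for $f$ and $\tilde f$, so $r_2$ and $r_3$ are roots of $\sigma$. Equivalent linearizations have proportional forms. Conversely, if the forms are proportional, then $A=\tilde A$ and $\sigma=0$. So $\tilde f\circ f^{-1}$ takes an open set of Legendrian lines to Legendrian lines. The induced local map of $Q$ preserves pencils, and is therefore conformal. By Liouville's theorem $\tilde f\circ f^{-1}\in PSp_4\C$.
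\sq

\section{Focal curves}\label{sec3}

In this section $f$ and $\tilde f$ are distinct linearizations of $\W$. By Proposition \ref{cubic}, $r_2$ and $r_3$ are algebraic over $\K(p)$. We may therefore expand them at a root of $H$, which corresponds to a focal point of the leaf. The expansions are formal, and the facts needed about them are listed in the Appendix.

\begin{theorem}\label{types}
Each linearization of $\W$ is of one of two types.

\noindent\textup{(L)} The three congruences are linear.

\noindent\textup{(T)} The image of $\W$ is the web of a Legendrian twisted cubic.
\end{theorem}

\subsection{Nondegenerate congruences}
For a foliation $u=u(x,y,w)$, the linearity condition \eqref{ueq} reads
\begin{equation}\label{upde}
w\,u_x+w^3u_y+u\cdot w\,u_w=(2u+a)(u+a)-3bw^4u+wR .
\end{equation}

\begin{lemma}\label{puiseux}
Suppose $a\ne0$. Let $u_2\ne u_3$ be Puiseux series in $w$ over the algebraic closure of $\K$, both satisfying \eqref{upde}. Then $u_2+u_3$ has no negative powers, and its constant term is $-\kappa a$ with $\kappa\in\{\frac32,2\}$.
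\end{lemma}
\Pf
If a solution begins with $hw^n$, where $h\neq0$ and $n<0$, the terms of order $2n$ give $nh^2=2h^2$. This is impossible. So a solution has no negative powers, and by \eqref{upde} its constant term is $-a$ or $-a/2$.

Suppose that both constant terms are $-a/2$. Then $\delta=u_2-u_3$ begins with $hw^n$, where $h\ne0$ and $n>0$. Subtracting the two equations gives
\[
w\delta_x+w^3\delta_y+u_2\cdot w\delta_w+\delta\cdot w\,\partial_wu_3
=\big(2u_2+2u_3+3a-3bw^4\big)\delta .
\]
The terms of order $n$ give $-\frac12nah=ah$. So $n=-2$, a contradiction.
\sq

\begin{proposition}\label{hyperplane}
If the congruence of $\F_1$ under $f$ is nondegenerate, then it is linear.
\end{proposition}
\Pf
Use the coordinates of Lemma \ref{nondeg} for $f$. By symmetry it is enough to prove $a=0$. Assume $a\ne0$.

The polynomial $\tilde H$ has degree at most two and is not proportional to $p$. So neither $p$ nor $p\tilde H$ is a square in $\K(p)$, and $w$ does not lie in the field $\K(p,\sqrt{\tilde H})$. Embed this field over $\K$ in the Puiseux series in a variable $s$, with $p\mapsto s^2$. The embedding has two extensions $\iota_\pm$ to $\K(p,\sqrt{\tilde H},w,r_2,r_3)$ with $\iota_\pm(w)=\pm s$. They agree on $A$, $\tilde A$ and $\tilde B$.

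Both commute with differentiation. Lemma \ref{puiseux} therefore applies to the images of $u_j=r_j/2w$, and
\[
\iota_\pm(r_2+r_3)=\mp2\kappa_\pm a\,s+o(s),\qquad \kappa_\pm\in\{\tfrac32,2\}.
\]
Let $n\in\{0,1,2\}$ be the order of $\tilde H$ at $p=0$. By \eqref{req} and \eqref{ode},
\[
\iota_\pm(A-\tilde A)=\frac{3(1-n)}{2s^2}+O(1),\qquad
\iota_\pm(B)=\pm\frac{3a}s+O(s^3).
\]
Proposition \ref{cubic} gives
\[
(A-\tilde A)(r_2+r_3)=\tilde B-B .
\]
Apply $\iota_+$ and $\iota_-$ to this identity and subtract. The term $\tilde B$ cancels, and the coefficients of $1/s$ give
\[
(1-n)(\kappa_++\kappa_-)=2 .
\]
This is impossible, since $1-n$ is an integer and $\kappa_++\kappa_-\ge3$.
\sq

The argument applies to each foliation and each linearization. Together with Lemmas \ref{nondeg}, \ref{deg} and \ref{general}, it shows that all coefficients of $\sigma$ lie in $\K(p)$. Consequently
\begin{equation}\label{degree2}
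r_2\ \text{and}\ r_3\ \text{have degree at most two over}\ \K(p).
\end{equation}

\subsection{Degenerate congruences}
We now prove Theorem \ref{types}. Suppose $f$ is not of type (L), and number the foliations so that the congruence of $\F_2$ is not linear. By Proposition \ref{hyperplane} it is degenerate, and its directrix is not a line. For $P\in f(M)$, let $L_2(P)$ be the line of this congruence through $P$, and let $c(P)\ne P$ be its point on the directrix.

\texttt{Step 1.} \emph{The map $c$ is algebraic along the leaves of $\F_1$.}
Write $f=[e_0+te_1]$, where $e_0,e_1$ are $V$-valued functions of $(x,y)$. The contact form has no $dt$ term and is polynomial in $t$, so $p\in\K(t)$. By \eqref{degree2}, the field $\mathcal M=\K(t,r_2)$ has degree at most two over $\K(t)$. It is stable under the derivations in $x,y,t$.

The line $L_2$ is spanned by $f$ and its derivative along $\partial_x+p\partial_y+r_2\partial_p$. So it has a vector of Pl\"ucker coordinates $X_2$ with entries in $\mathcal M$. The kernel of the form $\ip{dX_2}{dX_2}$ is defined over $\mathcal M$. Choose $\xi$ in this kernel with $\xi X_2$ not proportional to $X_2$. By the proof of Lemma \ref{deg}, the lines $X_2$ and $\xi X_2$ meet at $c$. Hence $c$ has coordinates in $\mathcal M$.

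Let $L$ be the line of a general leaf of $\F_1$. The restriction of $c$ to the leaf extends to a morphism $S\to\PP^3$, where $S$ is a compact Riemann surface with a map $S\to L$ of degree at most two.

\texttt{Step 2.} \emph{The directrix is algebraic, and its projection from $L$ has degree at most two.}
Since $L_2(P)\ne L$, we have $c(P)\notin L=L^\perp$. Since $L_2(P)$ is Legendrian, $P\in c(P)^\perp$. Therefore
\[
P=L\cap c(P)^\perp .
\]
So $c$ is not constant on $S$, and its image is an irreducible algebraic curve $\Gamma$ containing the directrix. Moreover $S\to L$ factors through the map $\Gamma\dashrightarrow L$, $c\mapsto L\cap c^\perp$. This map is given by two linear forms which vanish exactly on $L$. It is thus the projection of $\Gamma$ from $L$, and its degree is at most two.

\texttt{Step 3.} \emph{The curve $\Gamma$ is a twisted cubic.}
It is Legendrian and is not a line. If it lay in a plane $P_0^\perp$, all its tangent lines would pass through $P_0$, and it would be a line. So $\Gamma$ is not planar, and its degree $d$ is at least three. By Step 2, $L$ must meet $\Gamma$.

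The congruence of $\F_1$ is therefore an open part of the irreducible surface of Legendrian lines meeting $\Gamma$. For a smooth point $c\in\Gamma$, the plane $c^\perp$ meets $\Gamma$ in a finite set. So a general line of that surface meets $\Gamma$ only once, at a smooth point and without tangency. The projection from such a line has degree $d-1$. Hence $d=3$.

Exchanging $\F_1$ and $\F_3$ shows that the lines of $\F_3$ also meet $\Gamma$. Thus $f$ is of type (T).
\sq

A twisted cubic is Legendrian for only one symplectic form up to scale. So all Legendrian twisted cubics are equivalent under $PSp_4\C$, and a web with a linearization of type (T) is locally $\W_0$.

\section{Legendrian Gronwall conjecture}\label{sec4}

Let $\W$ have two distinct linearizations. One of type (L) is described by three pairwise non-proportional vectors $v_1,v_2,v_3\in\C^5$. After a change of coordinates on $\Sigma$ and an element of $PSp_4\C$, it is the map \eqref{hyp} if $v_1$ is non-null, and \eqref{par} if $v_1$ is null. The following formulae for $v=v_j$, $j=2,3$, are derived in the Appendix.

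For \eqref{hyp} we have $H=dx\,dy$. The vector $v$ is a pair $(\varphi,\nu)$, where $\nu\in\C$ and $\varphi=c_0+c_1x+c_2y+c_3xy$, and $v_1=(0,1)$. Then
\begin{equation}\label{rhyp}
r_j=-\frac{2p\,(\varphi_x-p\varphi_y+\nu w)}{\varphi},\qquad
\ip vv=\nu^2-4(c_0c_3-c_1c_2).
\end{equation}

For \eqref{par} we have $H=dx^2$. The vector $v$ is an equation
\[
k_0+k_1\alpha+k_2\beta+k_3\gamma+k_4(\beta^2-4\alpha\gamma)=0
\]
on the parabolas $y=\alpha+\beta x+\gamma x^2$, and $v_1=(1,0,0,0,0)$. Then
\begin{equation}\label{rpar}
r_j=\frac{k_0+k_1(y-xp)+k_2p+k_4p^2}{2k_4y-\frac12k_1x^2+k_2x-\frac12k_3},\qquad
\ip vv=k_2^2-k_1k_3-4k_0k_4 .
\end{equation}

Whether $r_2$ lies in $\K(p)$ is a property of the numbered web alone. We divide the proof accordingly.

\subsection{Irrational case}\label{sec41}
Suppose $r_2\notin\K(p)$ for some numbering of the foliations. On a general leaf of $\F_1$, $r_2$ is then a two-valued function of $p$. Its branch points are directions in $\Sigma$ which depend only on $\W$.

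For a linearization of type (L), we must be in the case \eqref{rhyp} with $\nu\ne0$. The branch points are $p=0$ and $p=\infty$, the two roots of $H$.

For a linearization of type (T), let $L$ be a general leaf and $c_1=L\cap\Gamma$. The other two lines of the web through $P\in L$ join $P$ to the two remaining points of $\Gamma\cap P^\perp$. So the Riemann surface of $r_2$ is the double cover $\Gamma\to L$ of Step 2 above. In particular type (T) always falls under the present case, for every numbering. Since $\Gamma$ is rational, the cover has two branch points. One of them is $c_1$, because $c_1^\perp$ is the osculating plane and cuts $\Gamma$ in $3c_1$. By Lemma \ref{deg}, this is the double root of $H$.

Let $\ell_1,\ell_2$ be linear forms vanishing at the two branch points. We have shown that $H$ is $\ell_1\ell_2$ for type (L), and $\ell_1^2$ or $\ell_2^2$ for type (T). By Proposition \ref{cubic} there are at most three linearizations, and at most one is of type (L). So one is of type (T), and $\W$ is locally $\W_0$.

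It remains to exhibit three linearizations of $\W_0$. Let $\zeta$ be a primitive cube root of unity. On $SL_2\C$ consider the left invariant Legendrian web with directions
\[
\xi_j=\begin{pmatrix}0&\zeta^j\\ \zeta^{-j}&0\end{pmatrix},\qquad j=0,1,2 .
\]
The matrix $\xi_j$ acts on cubic forms in $Y,Z$ as $\zeta^jY\partial_Z+\zeta^{-j}Z\partial_Y$. For $\psi_\pm=Y^3\pm Z^3$ one finds
\[
\xi_j\psi_\pm=3(\zeta^{-j}Y^2Z\pm\zeta^jYZ^2),\qquad
\xi_j^2\psi_\pm=3\psi_\pm\pm2\,\xi_j\psi_\pm .
\]
The stabilizer of $[\psi_\pm]$ is finite, so $g\mapsto[g\psi_\pm]$ is an immersion into $\PP(\mathrm{Sym}^3\C^2)$. By the first identity it is contact for the invariant symplectic form. By the second it is a linearization. The span of $\psi_\pm$ and $\xi_j\psi_\pm$ contains an eigenvector of $\xi_j$ with eigenvalue $\pm3$, which is a perfect cube. The cubes form a Legendrian twisted cubic, so the web is $\W_0$.

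The third linearization is $g\mapsto[g]\in\PP(\mathrm{Mat}_2\C)$. It is contact for the left invariant symplectic form
\[
\omega(g,h)=\mathrm{tr}\big(\mathrm{diag}(1,-1)\,\mathrm{adj}(g)\,h\big),
\]
and it sends the leaves to lines because $\xi_j^2=1$.

All three maps are equivariant. A projective equivalence between two of them would intertwine the corresponding representations of $\mathfrak{sl}_2\C$. But $\mathrm{Mat}_2\C$ is reducible and $\mathrm{Sym}^3\C^2$ is not. A self-intertwiner of the latter is a scalar, and $[\psi_+]\ne[\psi_-]$. So the three are distinct.

\subsection{Rational case}\label{sec42}
Suppose now that $r_2,r_3\in\K(p)$ for every numbering. Then every linearization is of type (L), and by \eqref{rhyp} and \eqref{rpar} our assumption is equivalent to the condition
\begin{equation}\label{star}
\text{each non-null $v_i$ is orthogonal to the other two vectors.}
\end{equation}
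In the model coordinates, $r_2$ and $r_3$ are polynomials in $p$ of degree at most two. By \eqref{change}, the binary cubic
\[
\Delta=(r_2-r_3)\,dx^3
\]
is an invariant of $\W$, up to a factor in $\K$. It is divisible by $dx\,dy$ in \eqref{rhyp}, and by $dx$ in \eqref{rpar}. Thus, for every linearization,
\begin{equation}\label{roots}
\text{each root of $H$ is a root of $\Delta$.}
\end{equation}

We list the triples satisfying \eqref{star}, up to order, scaling and $SO_5\C$. By Witt's theorem, and since $\det(-1)=-1$, the orbit of three independent vectors is determined by their Gram matrix.

First let some vector be non-null, say $v_1$. Then $v_2,v_3\in v_1^\perp$, and the three are independent. There are four orbits. We represent them by $v_j=(\varphi_j,0)$.
\[
\small
\begin{array}{c|l|c|l}
&v_2,\ v_3&\varphi_2,\ \varphi_3&\Delta\\ \hline
\W_1&\text{both non-null, orthogonal}&x-y,\ \ x+y&dx\,dy\,d(xy)\\
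\W_2&\text{exactly one null, orthogonal}&x-y,\ \ 1&dx\,dy\,d(x+y)\\
\W_3&\text{both null, orthogonal}&1,\ \ y&dx\,dy^2\\
\W_4&\text{both null, not orthogonal}&1,\ \ xy&dx\,dy\,d(y/x)
\end{array}
\]
For $\varphi=x\mp y,\ 1,\ y,\ xy$, formula \eqref{rhyp} gives respectively
\[
r=-\frac{2p(1\pm p)}{x\mp y},\qquad r=0,\qquad r=\frac{2p^2}y,\qquad r=\frac{2p^2}y-\frac{2p}x .
\]
These are the equations of the families in \eqref{table}, and they give the last column above.

Next let all three vectors be null. If they are pairwise orthogonal, they span a totally null plane. We may take $v_2$ to be the equation $\gamma=0$, and then $v_3$ is $\gamma=\mathrm{const}$. So $\Delta=dx^3$. By \eqref{roots} and Proposition \ref{cubic} the linearization is unique, contrary to our assumption.

Otherwise the vectors are independent, since a plane with three null directions is totally null. The entries of the Gram matrix can be scaled to $0$ or $1$. The orbit is thus determined by the number of non-orthogonal pairs, which is $3$, $2$ or $1$. These three orbits are the parabola linearizations in \eqref{table}. Indeed, call the coordinates listed there $(\xi,\eta)$, and write $\eta=\alpha+\beta\xi+\gamma\xi^2$. After renaming $\lambda$ and $\mu$, the families are as follows.
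\[
\small
\begin{array}{c|l|l|l|l}
&\F_2&\F_3&v_2&v_3\\ \hline
\W_1&\eta=(\lambda\xi+\mu)^2&\eta=4\xi+(\lambda\xi+\mu)^2&\beta^2-4\alpha\gamma&(\beta-4)^2-4\alpha\gamma\\
\W_2&\eta=\lambda\xi+\mu&4\eta=\xi^2-(\lambda\xi+\mu)^2&\gamma&\beta^2-4\alpha\gamma+\alpha\\
\W_3&\eta=\lambda\xi^2+\mu\xi&\eta=\lambda\xi+\mu&\alpha&\gamma
\end{array}
\]
By \eqref{rpar} all these vectors are null. The triples $(v_1,v_2,v_3)$ have respectively $3$, $2$ and $1$ non-orthogonal pairs.

The linearizations in \eqref{table} are dominant algebraic maps to $\PP^3$. Hence, near a general point, $\W$ is equivalent to one of $\W_1,\dots,\W_4$.

\subsection{Number of linearizations}\label{sec43}
The webs $\W_1,\dots,\W_4$ satisfy \eqref{star}, so Section \ref{sec42} applies to all their linearizations. For each web, those listed in \eqref{table} have different forms $H$, and are therefore distinct. We show that no other $H$ allowed by \eqref{roots} occurs.

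\begin{lemma}\label{pencils}
In the rational case, the curves of $\F_2$ in $\Sigma$ are straight lines in suitable coordinates. In such coordinates, the integral curves of the roots of $H$ form one pencil, or two pencils, or the two branches of the tangent lines to a conic.
\end{lemma}
\Pf
Straightening coordinates are unique up to a projective map, so it suffices to find one system.

The hyperbolas are the plane sections of the quadric $[1:x:y:xy]$. For $\nu=0$, the equation $v_2$ says that the plane passes through a fixed point. Project from this point. The rulings go to two pencils if the point is on the quadric, and to the tangents of the branch conic otherwise.

The parabolas are the plane sections of the cone $[1:x:x^2:y]$. If $k_4=0$, the plane passes through a fixed point other than the vertex. Projection from it takes the rulings $x=\mathrm{const}$ to a pencil. If $k_4\neq0$, then $\ip{v_1}{v_2}\ne0$, and $v_2$ is null by \eqref{star}. The curves are then $y=g(x)+(\lambda x+\mu)^2$ for a fixed parabola $g$. They are straight in the coordinates $(x,\sqrt{y-g})$, where $x=\mathrm{const}$ is a pencil.
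\sq

For $\W_1$ and $\W_2$, the curves of $\F_2$ are straight in the coordinates $(x+y,xy)$. There the roots $dx$ and $dy$ of $\Delta$ give the two branches of the tangents to a conic, and the third root gives a pencil. By Lemma \ref{pencils}, $H$ is $dx\,dy$ or the square of the third root. So there are exactly two linearizations.

For $\W_3$ and $\W_4$ we claim that $H\ne dx^2$. Both webs have $r_2=0$, and $r_3$ is a quadratic in $p$ with leading term $2p^2/y$. If $H=dx^2$, the lines are parabolas in some coordinates $\xi(x)$, $\eta(x,y)$. Expanding $d^3\eta/d\xi^3=0$ gives $r'=Br+C$, with
\[
B=3\theta p+B_0(x,y),\qquad \theta=-\frac{\eta_{yy}}{\eta_y},\qquad
C=-\frac{\eta_{yyy}}{\eta_y}\,p^3+\text{lower powers of }p .
\]
Condition \eqref{linear} for $r_2=0$ gives $C=0$. So $\eta_{yyy}=0$, which means $\theta_y=\theta^2$. The coefficient of $p^3$ in \eqref{linear} for $r_3$ gives $6/y^2=6\theta/y$. So $\theta=1/y$ and $\theta_y=-\theta^2\neq\theta^2$. This proves the claim.

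For $\W_3$, only $dx\,dy$ and $dy^2$ remain. The web $\W_4$ is invariant under the permutations of the homogeneous coordinates $[1:x:y]$, and these permute the roots of $\Delta$ transitively. So $H$ is not a square, and only the three products of two roots remain. The same symmetry shows that in all three linearizations $v_1$ is non-null, and $v_2,v_3$ are null and not orthogonal.

Finally, the five webs are inequivalent. Only $\W_0$ has a linearization of type (T). Each of the others has a linearization containing a non-null vector, and all such linearizations lie in the orbit assigned to that web in Section \ref{sec42}. The Main theorem is proved.
\sq

\begin{corollary}\label{common}
Suppose that the congruence of one foliation of a Legendrian 3-web is nondegenerate in two distinct linearizations. Then $H$ and $\tilde H$ have a common root.
\end{corollary}
\Pf
For $\W_0$ this situation is excluded by Section \ref{sec41}. For $\W_1,\W_2,\W_3$, one of the two linearizations has only null vectors. For $\W_4$ the foliation must be $\F_1$, and $H,\tilde H$ are products of two of the three roots of $\Delta$.
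\sq

\section{Concluding remark}\label{sec5}

In the coordinates $x=z$, $y=\bar z$, the circles of the Euclidean plane are hyperbolas. So the Main theorem bears on maps that take many circles to circles. Kasner and De Cicco bounded by two the number of two-parameter families of circles that a non-M\"obius map can take to circles, \cite{KD}. The web $\W_4$ attains this bound in the complex plane. In the real plane the correct bound is one.

Lines count as circles here, and M\"obius transformations may reverse orientation. A \emph{two-parameter family of circles} is a family of circular arcs which are the solutions of a real analytic second order equation, on a connected open set of contact elements. A \emph{net} is the set of circles whose coefficients satisfy one linear equation.

\begin{theorem}\label{circles}
Let $F$ be a real analytic local diffeomorphism of a plane domain into the plane, which is not a M\"obius transformation. Every two-parameter family of circles that $F$ takes to circles lies in a net, and all such families lie in the same net.
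\end{theorem}
\Pf
Complexify. The map $F$ gives a second coordinate system $(\tilde x,\tilde y)$. The hyperbolas of the two systems satisfy two equations \eqref{ode} with coefficients in $\K(p)$. Let $\sigma$ be their difference. A family as in the statement is an equation $r=\rho(x,y,p)$, where $\rho$ is a root of $\sigma$ and
\begin{equation}\label{rho}
\rho_x+p\rho_y+\rho\rho_p=\frac{3\rho^2}{2p}.
\end{equation}

If $F$ is conformal, we may assume $\tilde x=\tilde x(x)$ and $\tilde y=\tilde y(y)$. The chain rule for the Schwarzian derivative gives $\sigma=p\,(\{\tilde y,y\}p^2-\{\tilde x,x\})$. This has a root only if both Schwarzians vanish, that is, if $F$ is M\"obius. So $F$ is not conformal. The forms $H=dx\,dy$ and $\tilde H=d\tilde x\,d\tilde y$ are then real, definite and not proportional. Hence they have no common root.

If both roots of $\sigma$ were solutions of \eqref{rho} and were different, they would define, with the fibers, a Legendrian 3-web contradicting Corollary \ref{common}. So $\rho$ is the only root which solves \eqref{rho}. Conjugation over $\K(p)$ preserves \eqref{rho}, and therefore $\rho\in\K(p)$.

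A pole of $\rho$ of order $n$ at $p=p_0$ gives a pole of order $2n+1$ on the left of \eqref{rho}. This is impossible if $p_0\ne0$, and it requires $-n=\frac32$ if $p_0=0$. So $\rho$ is a polynomial. If its degree $n$ were at least three, the leading terms would give $n=\frac32$. Also $\rho^2/p$ is a polynomial. Thus $\rho=\rho_1p+\rho_2p^2$, and \eqref{rho} becomes
\[
\partial_x\rho_1=\tfrac12\rho_1^2,\qquad \partial_y\rho_1+\partial_x\rho_2=0,\qquad \partial_y\rho_2=-\tfrac12\rho_2^2 .
\]
By the middle equation, $\rho_1=-2\varphi_x/\varphi$ and $\rho_2=2\varphi_y/\varphi$ for some function $\varphi$. The other two say $\varphi_{xx}=\varphi_{yy}=0$. So $\rho$ is \eqref{rhyp} with $\nu=0$, the equation of a net.

Two different nets would give two different rational solutions of \eqref{rho}. By analytic continuation both would be roots of $\sigma$ at a common point, which we have excluded.
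\sq

\begin{remark}
\textup{One net can be preserved, as the passage from the Klein model to the Poincar\'e model shows. Khovanskii described the maps that take all lines to circles, \cite{Kh}. Theorem \ref{circles} shows that nothing essentially new appears when the lines are replaced by an arbitrary two-parameter family of circles. For instance, the unit circles do not lie in a net, so a real analytic local diffeomorphism taking them to circles is M\"obius.}
\end{remark}

\section*{Appendix}

\noindent
A-1. \textbf{Puiseux series}

Let $\overline\K$ be an algebraic closure of $\K$. By the theorem of Newton and Puiseux, the field $\bigcup_n\overline\K((s^{1/n}))$ is algebraically closed. In characteristic zero, a derivation extends uniquely to any algebraic extension. So $\partial_x$ and $\partial_y$ act on $\overline\K$, and termwise on Puiseux series, and we set $\partial_p=(2s)^{-1}\partial_s$. By the same uniqueness, any embedding of an algebraic extension of $\K(p)$ which fixes $\K$ and sends $p$ to $s^2$ commutes with $\partial_x,\partial_y,\partial_p$. No convergence is needed in Section \ref{sec3}.

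\medskip\noindent
A-2. \textbf{Formulae}

Under \eqref{par} the contact form pulls back to $2(dy-p\,dx)$. The parabola $y=\alpha+\beta x+\gamma x^2$ goes to the line $[1:x:\beta+2\gamma x:2\alpha+\beta x]$. Up to a linear change, its Pl\"ucker coordinates are
\[
(z_0,\dots,z_4)=(1,\alpha,\beta,\gamma,\beta^2-4\alpha\gamma),\qquad z_2^2-4z_1z_3-z_0z_4=0 .
\]
The lines $x,y=\mathrm{const}$ satisfy $z_0=0$. The dual quadratic form is the one in \eqref{rpar}. The formula for $r_j$ follows from
\[
\gamma=\tfrac12r,\qquad \beta=p-xr,\qquad \alpha=y-xp+\tfrac12x^2r,\qquad \beta^2-4\alpha\gamma=p^2-2yr .
\]

Under \eqref{hyp} the contact form pulls back to $dy-w^2dx$. Take the hyperbola $y=(\alpha x+\beta)/(\gamma x+\delta)$, with $\alpha\delta-\beta\gamma=1$ and $w=1/(\gamma x+\delta)$. It goes to the line $[\gamma x+\delta:x:1:\alpha x+\beta]$. Its Pl\"ucker coordinates are $(\alpha,\beta,\gamma,\delta,e)$ with $e=1$, on the quadric $e^2-\alpha\delta+\beta\gamma=0$. The lines $x,y=\mathrm{const}$ satisfy $e=0$. The pair $(\varphi,\nu)$ stands for the hyperplane
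\[
c_2\alpha-c_3\beta+c_0\gamma-c_1\delta=\nu e,
\]
and the dual quadratic form is the one in \eqref{rhyp}. Along the hyperbola,
\[
\gamma=-\frac r{2w^3},\qquad \delta=\frac1w-\gamma x,\qquad \alpha=w+\gamma y,\qquad \beta=\frac yw-\alpha x .
\]
The equation of the hyperplane becomes $\gamma\varphi-\varphi_x/w+w\varphi_y=\nu$, which gives the formula for $r_j$.

\end{document}
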